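\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\bt}{\operatorname{bot}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Mat}{\mathsf{M}}
\newcommand{\Sub}{\mathsf{S}}
\newcommand{\Del}{\mathsf{D}}
\newcommand{\Ins}{\mathsf{I}}
\newcommand{\Aeq}{A^{\mathrm{eq}}}
\newcommand{\Aall}{A^{\mathrm{all}}}
\newcommand{\Apos}{A^{\mathrm{pos}}}

\begin{document}
\title{The Complexity of Sequence Mappability under Edit Distance}
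\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mappability table of a sequence $T$ of length $n$ records how many approximate occurrences each length-$m$ substring has in $T$. Charalampopoulos et al.\ [Algorithmica 2022] computed it in $\Oh(n\log^k n)$ time for $k=\Oh(1)$ mismatches and left the problem open for edit distance. We solve this problem and determine its dependence on $k$.

We give a deterministic algorithm for $k$ edits that runs in $(2k)^{\Oh(k)}n\log^k n$ time. For $k=\Oh(1)$, it takes $\Oh(n\log^k n)$ time and $\Oh(n)$ space. The same construction yields a text index that \emph{counts} $k$-edit occurrences within the bounds of the $k$-errata tree, in time independent of their number.

We also prove that no algorithm runs in $n^{2-\epsilon}(k\log n)^{o(k)}$ time, even on binary strings, unless the Strong Exponential Time Hypothesis fails. Thus, under this hypothesis, the problem passes from almost linear to essentially quadratic at $k=\Theta(\log n/\log\log n)$, whereas for Hamming distance this happens at $k=\Theta(\log n)$. The gap is specific to exact counting: we approximate the table in almost linear time for all $k=o(\log n)$.
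\end{abstract}

\section{Introduction}

\paragraph{The mappability problem under edit distance.}
A sequencing read can be placed on a reference genome reliably only if few other regions resemble the one it came from. Mappability, introduced by Derrien et al.~\cite{Derrien}, measures this by counting the approximate occurrences of every length-$m$ substring of the reference. Reads contain insertions and deletions as well as substitutions, so edit distance is the natural notion of similarity.

Let $T_i^m$ be the length-$m$ substring of $T$ at position $i$, and let $\ed$ denote edit distance. Under edit distance there is more than one reasonable thing to count. For $1\le k<m$, we consider three \emph{edit mappability tables}:
\begin{align*}
\Aeq[i]&=|\{j:\ed(T_i^m,T_j^m)\le k\}|,\\
\Aall[i]&=|\{(j,\ell):\ed(T_i^m,T_j^\ell)\le k\}|,\\
\Apos[i]&=|\{j:\ed(T_i^m,T_j^\ell)\le k\text{ for some }\ell\}|.
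\end{align*}
The first two are the variants proposed in~\cite{Map}. The third counts $k$-edit occurrences in the usual sense of pattern matching. Our upper and lower bounds for mappability hold for each of them. One may prefer to omit the trivial occurrences with $|j-i|\le k$, as in~\cite{Ayad}. These can be subtracted in $\Oh(nk^3)$ time using the Landau--Vishkin algorithm~\cite{LV}.

\begin{example}
Let $T=\texttt{abaabb}$, $m=3$, and $k=1$. The substrings within one edit of $T_1^3=\texttt{aba}$ are \texttt{ab}, \texttt{aba}, \texttt{abaa} at position 1, \texttt{ba} at position 2, \texttt{aa} at position 3, and \texttt{ab}, \texttt{abb} at position 4. Hence $\Aeq[1]=2$, $\Aall[1]=7$, and $\Apos[1]=4$.
\end{example}

For Hamming distance, the case $k=1$ was studied in~\cite{Alzamel,Amir}. Charalampopoulos et al.~\cite{Map} gave a randomized algorithm for general $k$ that takes $\Oh(n\binom{\log n+k}{k}4^kk)$ time. They also ruled out strongly subquadratic time for $k=\Theta(\log n)$ under the Strong Exponential Time Hypothesis (SETH)~\cite{IP}. Both \cite{Alzamel} and~\cite{Map} ask about edit distance in their final remarks.

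The known results for edit distance concern finding similar substrings. Thankachan et al.~\cite{Thankachan} compute a longest common substring with $k=\Oh(1)$ edits in $\Oh(n\log^k n)$ time, and Ayad et al.~\cite{Ayad} give average-case algorithms for related tasks. In such problems it is harmless to discover a pair of substrings once for each of its alignments. In a counting problem it is not, and the number of alignments depends on the periodic structure of the pair. We are not aware of a published strongly subquadratic worst-case bound for edit mappability with general $m$ and constant $k\ge2$; see Table~\ref{tab}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c}
\textbf{Problem} & \textbf{Time} & \textbf{$n^{1+o(1)}$ for} & \textbf{SETH-hard for}\\\hline
Mismatches~\cite{Map} & $2^{\Oh(k)}\binom{\log n+k}{k}n$ & $k=o(\log n)$ & $k=\Theta(\log n)$\\
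Edits, using~\cite{LV} & $\Oh(n^2k)$ & &\\
Edits (Theorems~\ref{thm:main}, \ref{thm:hard}) & $(2k)^{\Oh(k)}n\log^kn$ & $k=o\big(\frac{\log n}{\log\log n}\big)$ & $k=\Theta\big(\frac{\log n}{\log\log n}\big)$\\
Edits, approximate (Theorem~\ref{thm:apx}) & $2^{\Oh(k)}\binom{\log n+k}{k}n\log n$ & $k=o(\log n)$ &
\end{tabular}
\caption{Bounds for mappability. The last row is for any fixed relative error.}\label{tab}
\end{table}

\paragraph{The counting index problem.}
In the online version, $T$ is preprocessed and patterns arrive as queries. For constant $k$, the $k$-errata tree of Cole et al.~\cite{CGL} has size $\Oh(n\log^kn)$ and lists the $\mathit{occ}$ $k$-edit occurrences of a length-$m$ pattern in $\Oh(m+\log^kn\log\log n+\mathit{occ})$ time. Smaller indexes have recently been found for mismatches~\cite{KR,BBM}. With edits, one occurrence may lie in several of the groups that a query retrieves, so adding up the sizes of these groups does not give $\mathit{occ}$. A \emph{counting index} should return $\mathit{occ}$ without listing the occurrences.

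\paragraph{Our contributions.}
\begin{enumerate}
\item In Section~\ref{sec:alg}, we compute the edit mappability tables deterministically in $(2k)^{\Oh(k)}n\log^kn$ time, for any $m$ and any integer alphabet. For $k=\Oh(1)$, we obtain $\Oh(n\log^kn)$ time and $\Oh(n)$ space, as was achieved for mismatches in~\cite{Map}.
\item In Section~\ref{sec:index}, we give, for $k=\Oh(1)$, a counting index of size $\Oh(n\log^kn)$ with query time $\Oh(m+\log^kn\log\log n)$.
\item In Section~\ref{sec:apx}, we approximate the tables to any fixed relative error in $n^{1+o(1)}$ time for $k=o(\log n)$.
\item In Section~\ref{sec:hard}, we prove that exact edit mappability is SETH-hard already for binary strings and $k=\Oh(\log n/\log\log n)$. The proof embeds set disjointness on $\Omega(k\log k)$ elements into the question whether two binary strings are within edit distance $k$. Consequently, under SETH, the $(k\log n)^{\Oh(k)}$ overhead of our algorithm is optimal up to the constant in the exponent, and edits are strictly harder than mismatches.
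\end{enumerate}
Our recursion is a centroid version of the one behind $k$-errata trees~\cite{CGL}. Combining wildcards with inclusion--exclusion, and subtracting two tables in a reduction, are ideas used in~\cite{Map}. Lemmas~\ref{lem:forget} and~\ref{lem:pump} adapt the two reduction rules of the edit distance kernel of Das et al.~\cite{Das} so that they preserve one distinguished alignment. The use of aperiodic ``breaks'' goes back at least to Cole and Hariharan~\cite{CH}. The main new ingredients are a recursion that counts only the distinguished alignments, the bound on its number of states (Lemma~\ref{lem:templates}), and the embedding (Lemma~\ref{lem:embed}).

\section{Preliminaries}

We work in the word RAM model, and $T$ is over an integer alphabet $\Sigma$ of size $n^{\Oh(1)}$. The empty string is $\varepsilon$. An integer $q\ge1$ is a \emph{period} of $u$ if $u[i]=u[i+q]$ whenever both letters exist. By $\pd(x,y)$ we denote the minimum of $\ed(x,y')$ over the prefixes $y'$ of $y$.

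\paragraph{Fragments.}
A \emph{fragment} is a substring of $T$ followed by at most $k+1$ copies of a letter $\$\notin\Sigma$. It is stored in $\Oh(1)$ words. After $\Oh(n)$-time preprocessing, the longest common prefix (lcp) and the longest common suffix of two fragments can be computed in $\Oh(1)$ time~\cite{Farach,BF}. The same holds for the locus of a substring in the suffix tree of $T$~\cite{BKPR}. The locus, the length, and the number of letters $\$$ form the \emph{name} of a fragment. Two fragments have the same name if and only if they are equal as strings. Tuples of small integers, such as names or ranks of letters, can be grouped by equality in deterministic linear time with one reusable array of buckets.

\paragraph{Alignments.}
An \emph{alignment} is a word whose symbols are \emph{columns} of four types:
\begin{itemize}[nosep]
\item a match ($\Mat$) has equal top and bottom letters;
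\item a substitution ($\Sub$) has arbitrary top and bottom letters;
\item a deletion ($\Del$) has only a top letter;
\item an insertion ($\Ins$) has only a bottom letter.
\end{itemize}
Columns other than matches are \emph{edits}, and $\cost(W)$ is the number of edits in $W$. The two rows of $W$ spell strings $\tp(W)$ and $\bt(W)$. We write $\Mat(u)$ for the alignment that consists of matches and spells $u$. We say that $W$ \emph{visits} the points $(|\tp(A)|,|\bt(A)|)$, where $A$ ranges over the prefixes of $W$.

An alignment \emph{of $x$ into $y$} has top row $x$, and its bottom row is a prefix of $y$. Given $x$ and $y$, it is determined by its sequence of types. It is \emph{greedy} if none of its edits starts at a point where the next letters of $x$ and $y$ exist and are equal.

We write $W\prec W'$ if $W$ has smaller cost, or if it has the same cost and a lexicographically smaller sequence of types, where $\Mat<\Sub<\Del<\Ins$. If $W$ and $W'$ have the same top row and the same cost, then neither sequence of types is a proper prefix of the other. An alignment $W$ is \emph{tight} if it is the least alignment with its two rows. It is \emph{canonical for $y$} if it is the least alignment of $\tp(W)$ into $y$. The canonical alignment of $x$ into $y$ has cost $\pd(x,y)$.

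\begin{observation}\label{obs:basic}
\begin{enumerate}[label={\rm(\alph*)}]
\item Let $A\preceq A'$ have the same rows, and let $C\preceq C'$ be alignments of $x$ into $y$. Then $AC\preceq A'C'$, strictly if one of the two assumptions is strict. Hence prefixes of tight alignments are tight. Moreover, if $AC$ is canonical for $\bt(A)y$, then $A$ is tight and $C$ is canonical for $y$.
\item A canonical alignment is greedy and does not end with an insertion.
\item Given the edits of an alignment of cost at most $k$, we can test whether it is tight, or canonical for $y$, using $\poly(k)$ time and lcp queries.
\end{enumerate}
\end{observation}
\begin{proof}
Part (a) is immediate from the definition of $\prec$. Part (b) follows from (a), the identity $\pd(ax,ay)=\pd(x,y)$, and the fact that $\Mat$ is the least type. For (c), recall that~\cite{LV} computes $\ed$ or $\pd$, if it is at most $k$, with $\Oh(k^2)$ lcp queries. An alignment smaller than $W$ either is cheaper or first deviates from $W$ at an edit of $W$. There are $\Oh(k)$ possible deviations, and each is checked by one distance computation on the remaining suffixes.
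\end{proof}

\section{Computing Edit Mappability in $\Oh(n\log^kn)$ Time and $\Oh(n)$ Space}\label{sec:alg}

We count each pair of strings through its canonical alignment. Consider an alignment $H$, the \emph{history}, and an integer $b\ge0$, the \emph{budget}, with $\cost(H)+b\le k$. Define $f_{H,b}(x,y)=1$ if the canonical alignment of $\tp(H)x$ into $\bt(H)y$ has the form $HC$ with $\cost(C)\le b$. Otherwise, let $f_{H,b}(x,y)=0$. In particular, $f_{\varepsilon,k}(x,y)=1$ if and only if $\pd(x,y)\le k$.

If the rows of an alignment $W$ are prefixes of $x$ and $y$, then $x_W$ and $y_W$ denote the remaining suffixes.

\begin{observation}\label{obs:f}
\begin{enumerate}[label={\rm(\alph*)}]
\item Let $\mathcal W$ be a prefix-free set of alignments of cost at most $b$ whose rows are prefixes of $x$ and $y$. If every greedy alignment of $x$ into $y$ of cost at most $b$ has a prefix in $\mathcal W$, then
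\begin{equation}\label{eq:expand}
f_{H,b}(x,y)=\sum_{W\in\mathcal W}f_{HW,\,b-\cost(W)}(x_W,y_W).
\end{equation}
\item An alignment of $\tp(H)x$ into $\bt(H)y$ of cost at most $k$ can match a letter of $\tp(H)$ only with a letter of $\bt(H)$ or with one of the first $2k$ letters of $y$. The symmetric statement holds for $\bt(H)$ and $x$.
\item We have $f_{H,b}(\varepsilon,y)=f_{H,0}(\varepsilon,y)$, and this value depends only on $H$ and the first $2k$ letters of $y$.
\end{enumerate}
\end{observation}
\begin{proof}
A term of~\eqref{eq:expand} equals 1 exactly when the canonical alignment is $HC$ with $\cost(C)\le b$ and $W$ is a prefix of $C$. Such a $C$ is greedy, so it has exactly one prefix in $\mathcal W$. Parts (b) and (c) hold because an alignment of cost at most $k$ visits only points $(i,j)$ with $|i-j|\le k$, and because a canonical alignment does not end with an insertion.
\end{proof}

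\paragraph{Overview of the algorithm.}
A \emph{node} of our recursion is a tuple $(H,b,X,Y)$, where $X$ and $Y$ are multisets of fragments, called \emph{items}. Its task is to compute $\sum_{y\in Y}f_{H,b}(x,y)$ for every $x\in X$.

The node chooses a \emph{pivot} $z$ that is a prefix of most items of $Y$. An item that does not start with $z$ aligns itself with $z$ in all greedy ways, and each way uses up some budget. The items of the other multiset that start with $z$ must then be copied once for each resulting history. There can be as many histories as items, so we first show that histories with $j$ new edits fall into only $(2k)^{\Oh(j)}$ classes, apart from the letters in those edits. We then deal with these letters by inclusion--exclusion.

\paragraph{Shortening the history.}
Let $W=A\,\Mat(u)\,C$ and $W'$ be alignments of the same string into the same string, both of cost at most $k$, and let $|u|>2k$. Put $(i,j)=(|\tp(A)|,|\bt(A)|)$. The \emph{square} of the factor $\Mat(u)$ is $[i,i+|u|]\times[j,j+|u|]$.

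The difference of the coordinates of any point of $W'$ is within $2k$ of $i-j$. So when the first coordinate of $W'$ reaches $i+|u|$, the second one exceeds $j$. The first point of $W'$ that is coordinatewise at least $(i,j)$ therefore exists, and it is $(i+d,j)$ or $(i,j+d)$ with $0\le d\le2k$. Follow $W'$ from this point until its first coordinate is $i+|u|$ or its second coordinate is $j+|u|$. We call this factor of $W'$ its \emph{crossing} of the square. It lies in the square and has at least $|u|-2k$ columns. If it has no edit, then either $d=0$ or $d$ is a period of $u$.

A \emph{break} is a factor $\Mat(u)$ such that $u$ has no period $q\le2k$. In particular, $|u|>2k$.

\begin{lemma}\label{lem:forget}
Let $\cost(AB)+b\le k$, and suppose that $B$ contains $k+1$ disjoint breaks. If $AB$ is tight, then $f_{AB,b}\equiv f_{B,b}$. Otherwise, $f_{AB,b}\equiv0$.
\end{lemma}
\begin{proof}
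Let $C$ be an alignment of $x$ into $y$ of cost at most $b$. We show that $ABC$ is canonical for $\bt(AB)y$ if and only if $AB$ is tight and $BC$ is canonical for $\bt(B)y$. The forward direction is Observation~\ref{obs:basic}(a).

For the converse, let $W'$ be the canonical alignment of $\tp(AB)x$ into $\bt(AB)y$. Its cost is at most $k$. The squares of two disjoint breaks share at most one point, so the $k+1$ crossings are disjoint, and one of them has no edit. For this crossing $d=0$, so $W'$ visits the starting point of the break. Cut $B=B_1B_2$ and $W'=W_1'W_2'$ at this point. Since $AB_1$ is tight and $B_2C$ is canonical, we have $AB_1\preceq W_1'$ and $B_2C\preceq W_2'$. Hence $ABC\preceq W'$.
\end{proof}

Let $\lambda=2k(k+3)$.

\begin{lemma}\label{lem:pump}
Let $u$ have a period $q\le2k$, and let $u^-$ be its prefix of length $|u|-q\ge\lambda$. If $\cost(AC)+b\le k$, then $f_{A\Mat(u)C,\,b}\equiv f_{A\Mat(u^-)C,\,b}$.
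\end{lemma}
\begin{proof}
We absorb the continuation of the history into $C$. It then suffices to prove the following for $\cost(AC)\le k$ and any $y$: the alignment $W=A\,\Mat(u)\,C$ is canonical for $\bt(W)y$ if and only if $W^-=A\,\Mat(u^-)\,C$ is canonical for $\bt(W^-)y$.

Suppose that some alignment $W'$ of $\tp(W)$ into $\bt(W)y$ satisfies $W'\prec W$. Its crossing of the square has at least $\lambda-3k\ge2k(k+1)$ matches, which form at most $k+1$ runs. So the crossing contains $q$ consecutive matches. Let $W''$ be $W'$ with these matches removed. Removing any $q$ consecutive letters from $u$ gives $u^-$. Hence $W''$ is an alignment of $\tp(W^-)$ into $\bt(W^-)y$, and $\cost(W'')=\cost(W')$.

If $\cost(W')<\cost(W)$, then $W''\prec W^-$. Otherwise, let $p$ be the first index at which the types of $W'$ and $W$ differ. As $\Mat$ is the least type, column $p$ of $W$ is an edit, so it lies in $A$ or in $C$.
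\begin{itemize}
\item If it lies in $A$, then it starts before the square, and the removed matches come after column $p$ of $W'$. The first $p$ columns of both alignments are unchanged, so $W''\prec W^-$.
\item If it lies in $C$, then $W'=A\,\Mat(u)\,C'$ with $C'\prec C$. Thus $A\,\Mat(u^-)\,C'\prec W^-$.
\end{itemize}
In every case $W^-$ is not canonical. The other direction is the same, except that we duplicate the $q$ matches. Indeed, duplicating any $q$ consecutive letters of $u^-$ gives $u$.
\end{proof}

A \emph{template} is an alignment in which some letters of edits are replaced by \emph{blanks}. A \emph{filling} replaces each blank by a letter.

\begin{lemma}\label{lem:templates}
Fix a history $H$, a fragment $z$, a sequence $\omega\in\{\Sub,\Del,\Ins\}^j$, and a budget $b$ with $\cost(H)+j+b\le k$. There is a family of $(2k)^{\Oh(j)}$ templates with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
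\item Each template has length at most $|H|+\Oh(k^3)$, cost at most $\cost(H)+j$, and at most $j$ blanks, all in the top row.
\item Let $W$ be any alignment with $\bt(W)=z$ whose edits have types $\omega$. Then $f_{HW,b}\equiv0$, or $f_{HW,b}\equiv f_{H',b}$ for a filling $H'$ of one of the templates with letters of $\tp(W)$.
\item If $|H|\le\poly(k)$, then the family can be listed in $(2k)^{\Oh(j+1)}$ time. If also $\tp(W)$ is a fragment, then the outcome of {\rm(b)} can be computed from the edits of $W$ in $\poly(k)$ time.
\end{enumerate}
The same holds with the top and bottom rows exchanged.
\end{lemma}
\begin{proof}
Repeatedly cut from $z$ its longest suffix that has a period at most $2k$, until nothing remains or $4k+2$ suffixes have been cut. This gives $z=z_0u_r\cdots u_1$, where $u_i$ has a period $q_i\le2k$. If $z=\varepsilon$, take $r=1$ and $u_1=\varepsilon$. This factorization depends only on $z$. Write $W=W_0W_r\cdots W_1$ with $\bt(W_0)=z_0$ and $\bt(W_i)=u_i$, taking $W_0$ empty if $z_0=\varepsilon$.

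Suppose that $z_0\ne\varepsilon$, so that $r=4k+2$. By the maximality of $u_{2i-1}$, none of the $2k+1$ strings $u_{2i}u_{2i-1}$ has a period at most $2k$. At most $k$ of the factors $W_{2i}W_{2i-1}$ contain an edit, so at least $k+1$ of them are breaks. By Lemma~\ref{lem:forget}, either $f_{HW,b}\equiv0$ or we may drop the prefix $HW_0$. If $z_0=\varepsilon$, we drop nothing.

Next, consider each maximal run of matches within each $W_i$, $i\ge1$. While it has at least $\lambda+q_i$ columns, remove its last $q_i$ columns. By Lemma~\ref{lem:pump}, this does not change $f$. Let $H'$ be the result. It consists of $H$ (unless dropped), at most $j$ further edits, and at most $r+j$ runs, each shorter than $\lambda+2k$. Its template is obtained by blanking the top letters of the edits that come from $W$.

It remains to count the templates. For each edit of $W$, record the index $i$ of the part $W_i$ that contains it. If $i\ge1$, record also the final lengths of the two adjacent, possibly empty, runs of matches in $W_i$. There are at most $((4k+3)(\lambda+2k)^2)^j=(2k)^{\Oh(j)}$ such \emph{descriptors}.

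The descriptor determines the template. Indeed, a shortened part without edits depends only on $u_i$. In a part with edits, the descriptor and $\omega$ give the sequence of types. The bottom row of the part arises from $u_i$ by removing factors of length $q_i$, so it is the prefix of $u_i$ of the appropriate length. Every top letter is either a blank or equal to the letter below it.

The factorization takes $\Oh(k^2)$ longest common suffix queries, and the family is listed by trying all descriptors. Tightness of $HW$ is tested by Observation~\ref{obs:basic}(c). Each row consists of $\poly(k)$ explicit letters followed by a fragment, so an lcp query takes $\poly(k)$ time. The argument does not depend on which row equals $z$.
\end{proof}

\paragraph{Removing blanks.}
The blanks may be filled in too many ways to create a node for each filling. We use two wildcard letters outside $\Sigma\cup\{\$\}$. The letter $\#$ appears only in top rows of histories, and $\diamond$ appears only in bottom rows, so neither can ever be matched.

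\begin{lemma}\label{lem:blanks}
Let $R$ be a template of length $\poly(k)$ with $j$ blanks, and let $\cost(R)+b\le k$. Suppose that each $x\in X$ supplies non-wildcard letters for the top blanks, and each $y\in Y$ does so for the bottom blanks. Let $R[x,y]$ be the resulting filling. Then the sums
\[\sum_{y\in Y}f_{R[x,y],\,b}(x,y),\qquad x\in X,\]
are signed sums of the outputs of nodes $(H',b,X',Y')$, where $H'$ is a filling of $R$, $X'\subseteq X$, and $Y'\subseteq Y$. Each item belongs to $(2k)^{\Oh(j)}$ of these nodes, and they are formed in $(2k)^{\Oh(j+1)}$ time per item. The pairs $(H',Y')$ do not depend on $X$.
\end{lemma}
\begin{proof}
We remove the blanks one at a time. Consider a top blank and a pair $(x,y)$. Let $F(c)$ be the value of $f$ when this blank is filled with $c$ and the other blanks are filled as supplied. Let $\Gamma(y)$ be the set of non-wildcard letters that occur in the filled bottom row or among the first $2k$ letters of $y$. It does not depend on $x$, and $|\Gamma(y)|\le\poly(k)$.

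By Observation~\ref{obs:f}(b), no alignment of cost at most $k$ matches a letter $c\notin\Gamma(y)$ placed in the blank. Replacing $c$ by $\#$ therefore preserves the set of type sequences of such alignments, so $F(c)=F(\#)$. Thus, if $x$ supplies the letter $a$, then
\[F(a)=F(\#)+\sum_{c\in\Gamma(y)}[a=c]\,\big(F(c)-F(\#)\big).\]
The first term gives one instance on $X$ and $Y$. Each letter $c$ gives two instances on the items $x$ that supply $c$ and the items $y$ with $c\in\Gamma(y)$. Every $x$ enters at most three instances, and every $y$ enters $1+2|\Gamma(y)|$ of them. A bottom blank is removed symmetrically, using $\diamond$. Instances with no item of $Y$ are discarded.
\end{proof}

\paragraph{Processing an internal node.}
Let $b\ge1$ and $Y\ne\emptyset$. The pivot $z$ is the longest string that is a prefix of more than $|Y|/2$ items of $Y$. An item of $X$ or $Y$ is \emph{inner} if it starts with $z$, and \emph{outer} otherwise. There are four kinds of pairs $(x,y)$.

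\begin{enumerate}
\item \emph{Both are outer.} We recurse on the outer items with the same $H$ and $b$.

\item \emph{$x=zx'$ is inner and $y$ is outer.} Apply~\eqref{eq:expand} to the greedy alignments $W$ of cost at most $b$ that stop as soon as their top row is $z$. This set does not depend on $x$. Each $W$ has cost $j\ge1$, because $y$ is outer, and $y$ has at most one $W$ for each sequence $\omega$ of edit types.

For each $\omega$, apply Lemma~\ref{lem:templates} with budget $b-j$ and the rows exchanged. Discard the vanishing terms and group the suffixes $y_W$ by descriptor. Pass each group, together with all the suffixes $x'$, to Lemma~\ref{lem:blanks}.

\item \emph{$x$ is outer and $y=zy'$ is inner.} Apply~\eqref{eq:expand} to the greedy alignments $W$ of cost at most $b$ that stop as soon as their top row is $x$ or their bottom row is $z$. This set does not depend on $y$. If $\tp(W)\ne x$, then $\bt(W)=z$ and $\cost(W)\ge1$. We handle these terms symmetrically to Case~2.

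Otherwise, write $z=\bt(W)z'$. By Observation~\ref{obs:f}(c), the term equals $f_{HW,0}(\varepsilon,z'y')$. If $|z'|\ge2k$, it does not depend on $y'$. We then evaluate it once and multiply by the number of inner items of $Y$. For each value $|z'|<2k$ and each $\omega$, we apply Lemmas~\ref{lem:templates} and~\ref{lem:blanks} with budget $0$ and with the prefix $\bt(W)$ in place of $z$. Here the items are empty strings on one side and the suffixes $z'y'$ on the other.

\item \emph{$x=zx'$ and $y=zy'$ are inner.} By~\eqref{eq:expand}, we have $f_{H,b}(x,y)=f_{H\Mat(z),b}(x',y')$. For $x'=\varepsilon$, we evaluate this once for each inner $y$ and give the sum to all items $x=z$.

Now let $x'\ne\varepsilon$. For each letter $a$, we recurse on the items that start with $za$, with the same $H$ and $b$. This covers the pairs in which $x'$ and $y'$ start with the same letter. For the other pairs, Lemma~\ref{lem:templates} with $j=0$ either shows that the value is zero or replaces $H\Mat(z)$ by a single short history $H'$. By~\eqref{eq:expand}, the value is then
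\begin{equation}\label{eq:tie}
\sum_e f_{H'e,\,b-1}(x'_e,y'_e),
\end{equation}
where $e$ ranges over the at most three edits that can begin an alignment of $x'$ into $y'$. If $x'$ and $y'$ do start with the same letter, then~\eqref{eq:tie} is zero, since canonical alignments are greedy. We may therefore sum~\eqref{eq:tie} over all inner pairs with $x'\ne\varepsilon$. For each type of $e$, this is one application of Lemma~\ref{lem:blanks}, with the letters of $e$ as blanks. Items with $y'=\varepsilon$ take part only for the type $\Del$.
\end{enumerate}

The items of $X$ will have a common length at the root. They then have a common length in every node, because the length of the removed prefix depends only on the case, on $\omega$, and on the type of $e$.

\paragraph{Processing a leaf.}
A node with $Y=\emptyset$ returns zeros. A \emph{leaf} is a node with $b=0$. Here $f_{H,0}(x,y)=1$ if and only if $x$ is a prefix of $y$ and $H\Mat(x)$ is canonical for $\bt(H)y$. Let $\mu$ be the common length of the items of $X$. For each $y$ with $|y|\ge\mu$, we perform this test on the length-$\mu$ prefix of $y$. We then group the successful prefixes and the items of $X$ by name. This takes $\poly(k)$ time per item.

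\paragraph{Correctness.}
Every pair belongs to exactly one of the four cases, and each case replaces its contribution by an equal expression. Every child satisfies $\cost(H)+b\le k$ and contains at most one copy of each item of its parent. A child either has a smaller budget or, by the choice of $z$, contains at most half of $Y$. By induction, every node returns the correct sums.

The history changes only when the budget decreases, and then it grows by $\Oh(k^3)$ columns. Hence $|H|=\Oh(k^4)$ throughout, as required by Lemmas~\ref{lem:templates} and~\ref{lem:blanks}.

\paragraph{Implementation and complexity.}
The inner items of $Y$ are consecutive in lexicographic order, so they include a median $y^*$ of $Y$. Moreover, $|z|$ is the $(\lfloor|Y|/2\rfloor+1)$-th largest lcp of $y^*$ with an item of $Y$. Two linear-time selections therefore find $z$. The greedy alignment with edit types $\omega$ is found by $|\omega|+1$ lcp queries.

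There are $3^j$ sequences $\omega$ of length $j$. Consequently, there is $G=(2k)^{\Oh(1)}$ such that a node with budget $b$:
\begin{itemize}[nosep]
\item spends at most $G^{b+1}$ time per item, excluding recursive calls;
\item sends each item to at most one child with budget $b$;
\item sends each item to at most $G^j$ children with budget $b-j$, for $j=1,\ldots,b$.
\end{itemize}

\begin{lemma}\label{lem:time}
If $|Y|<2^\ell$, then the time spent on one item and its copies in the subtree of $(H,b,X,Y)$ is at most $G(3G)^b\binom{\ell+b}{b}$.
\end{lemma}
\begin{proof}
Let $t(\ell,b)$ be the maximum of this time. We have $t(\ell,0)\le G$ and $t(0,b)\le G$. For $\ell,b\ge1$, induction gives
\begin{align*}
t(\ell,b)&\le t(\ell-1,b)+G^{b+1}+\sum_{j=1}^bG^j\,t(\ell,b-j)\\
&\le G(3G)^b\left[\binom{\ell+b-1}{b}+\Big(\frac13+\sum_{j\ge1}3^{-j}\Big)\binom{\ell+b-1}{b-1}\right]
\le G(3G)^b\binom{\ell+b}{b}.\qedhere
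\end{align*}
\end{proof}

To save space, a node first processes its children with smaller budgets and frees their memory. It then splits its own lists among the remaining children, without copying. At any moment, at most $k+1$ nodes on the recursion stack hold copies of items. If $|X|,|Y|\le n$ at the root, then the space is $(2k)^{\Oh(k)}n$.

\begin{theorem}\label{thm:main}
For a string of length $n$ over an integer alphabet, the tables $\Aeq$, $\Aall$, and $\Apos$ can be computed deterministically in $(2k)^{\Oh(k)}n\log^kn$ time and $(2k)^{\Oh(k)}n$ space. For $k=\Oh(1)$, these bounds are $\Oh(n\log^kn)$ and $\Oh(n)$. For $k=o(\log n/\log\log n)$, both are $n^{1+o(1)}$.
\end{theorem}
\begin{proof}
If $k>\log n/\log\log n$, then $\log^kn>n$, and running~\cite{LV} on all pairs of positions is fast enough. Otherwise, all numbers and addresses in the recursion are bounded by $n^{\Oh(1)}$.

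For $\Apos$, the root is $(\varepsilon,k,X,Y)$, where $X$ consists of the substrings $T_i^m$ and $Y$ of the suffixes of $T$.

For the other two tables, we use the fact that $\ed(x,y)\le k$ if and only if $\pd(x\$^{k+1},y\$^{k+1})\le k$. The forward direction is clear. Conversely, an alignment of cost at most $k$ matches some letter $\$$, so it reads all of $y$. Erasing all letters $\$$ from it does not increase its cost. We thus take the fragments $T_i^m\$^{k+1}$ as $X$ and the fragments $T_j^{m'}\$^{k+1}$ as $Y$. The choice $m'=m$ gives $\Aeq$, and summing over $m-k\le m'\le m+k$ gives $\Aall$.

The time bound follows from Lemma~\ref{lem:time} with $\ell=\lfloor\log n\rfloor+1$, since $\binom{\ell+k}{k}\le(\ell+1)^k$.
\end{proof}

\section{Counting Index Problem}\label{sec:index}

The pivots, the histories, and the multisets $Y$ of Section~\ref{sec:alg} do not depend on $X$. They can therefore be stored before a pattern is known. In the leaves we use the following tool.

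\begin{fact}[\cite{CGL,Chan}; see {\cite[Section 2]{KR}}]\label{fct:lcp}
Consider compact tries of suffixes of $T$, of total size $N$. There is a data structure of size $\Oh(n+N)$ that processes a length-$m$ pattern $P$ in $\Oh(m)$ time and finds, for every suffix $P'$ of $P$, the locus in the suffix tree of $T$ of the longest prefix of $P'$ that occurs in $T$. Afterwards, for any $P'$ and any of the tries, it finds the locus of the longest prefix of $P'$ present in that trie in $\Oh(\log\log n)$ time.
\end{fact}

The loci in the suffix tree reduce an lcp query between suffixes of $P$ and $T$ to one within $T$, so it takes $\Oh(1)$ time.

\begin{theorem}\label{thm:index}
For $k=\Oh(1)$, there is an index of size $\Oh(n\log^kn)$ that, given a pattern $P$ of any length $m$, returns the number of positions $j$ with $\pd(P,T[j]\cdots T[n])\le k$ in $\Oh(m+\log^kn\log\log n)$ time.
\end{theorem}
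\begin{proof}
We store the recursion tree for $Y$ consisting of the suffixes of $T$. In Case~3, we create the children for all templates of Lemma~\ref{lem:templates}. An internal node keeps $H$, $z$, the number of inner items of $Y$, and the sum for $x=z$ from Case~4. Children are indexed by constant-size data, such as $\omega$ and the descriptor, and by letters. Letters are looked up by perfect hashing~\cite{FKS}. By Lemma~\ref{lem:time}, the multisets $Y$ have total size $\Oh(n\log^kn)$.

A query runs the algorithm with $X=\{P\}$. It visits $\Oh(\log^kn)$ nodes, and its item $x$ is always a suffix of $P$. Each internal node takes $\Oh(1)$ time.

A leaf stores $H$ and the compact trie of its $Y$. Each explicit node of the trie stores the number of items below it and one such item. For every locus that is less than $2k$ letters above an explicit node, we also store $\sum_{y\in Y}f_{H,0}(x,y)$, where $x$ is the label of the locus. This takes $\Oh(k|Y|)$ space.

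The query locates $x$ in this trie by Fact~\ref{fct:lcp}. If $x$ is absent, the answer is zero. If its answer is stored, we return it. Otherwise, all items $y$ with prefix $x$ agree on the next $2k$ letters. By Observation~\ref{obs:f}(c), applied to the history $H\Mat(x)$, they all have the same value $f_{H,0}(x,y)$. We test one of them and multiply by their number.
\end{proof}

\section{Approximating Edit Mappability for $k=o(\log n)$}\label{sec:apx}

Histories serve only to prevent multiple counting. They become unnecessary if we estimate the counts from minima, as in Cohen's method~\cite{Cohen}. Give the elements of a universe independent exponentially distributed ranks with mean 1. The minimum rank in a set of size $c\ge1$ is then exponentially distributed with mean $1/c$. Hence $\Oh(\epsilon^{-2}\log n)$ independent minima determine $c$ within a factor $1\pm\epsilon$ with high probability.

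\begin{theorem}\label{thm:apx}
For $0<\epsilon<1$, all entries of the three tables can be approximated within a factor $1\pm\epsilon$, with high probability, in $2^{\Oh(k)}\binom{\log n+k}{k}\epsilon^{-2}n\log n$ time. For fixed $\epsilon$ and $k=o(\log n)$, this is $n^{1+o(1)}$.
\end{theorem}
\begin{proof}
Take $X$ and $Y$ as in Theorem~\ref{thm:main} and rank the items of $Y$. It suffices to find, for each $x$, the minimum rank of an item $y$ with $\pd(x,y)\le k$, or to report that there is none.

For a set $\mathcal W$ as in Observation~\ref{obs:f}(a), we have $\pd(x,y)\le b$ if and only if $\pd(x_W,y_W)\le b-\cost(W)$ for some $W\in\mathcal W$. We therefore run the same recursion with minima in place of sums and without histories. An exhausted $x$ is accepted at once, and a leaf tests only whether $x$ is a prefix of $y$. The additional pairs in~\eqref{eq:tie} do no harm, since every accepted pair has an alignment within the budget.

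Cases 2 and 3 now create one child for each $\omega$, and Case~4 creates three children with budget $b-1$. Thus Lemma~\ref{lem:time} applies with $G=\Oh(1)$.
\end{proof}

\section{Conditional Hardness for $k=\Theta(\log n/\log\log n)$}\label{sec:hard}

We reduce from the following problem.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
Orthogonal Vectors\\
\textbf{Input:} Sets $U,V\subseteq\{0,1\}^d$, each of size $r$.\\
\textbf{Output:} Are there $u\in U$ and $v\in V$ with $u\cdot v=0$?
\end{minipage}}\medskip

\begin{lemma}[\cite{Williams}]\label{lem:ov}
If there is $\epsilon>0$ such that, for every constant $c$, Orthogonal Vectors with $d=\lceil c\log r\rceil$ can be solved in $\Oh(r^{2-\epsilon})$ time, then SETH is false.
\end{lemma}

A reduction that spends one edit per coordinate gives $k=\Theta(d)$. We instead encode $\Theta(\log d)$ coordinates in the \emph{position} of a single mark on a periodic background. An alignment saves two edits if it matches two corresponding marks, and to do so it must shift one string by the distance between them. Two short gadgets make a shift free exactly when it witnesses a common 1.

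\begin{lemma}\label{lem:embed}
For every $d\ge256$, there are $k=\Oh(d/\log d)$ and polynomial-time computable maps $\mathbf x,\mathbf y$ from $\{0,1\}^d$ to binary strings of a common length $\Oh(k^2)$ such that
\[\ed(\mathbf x(u),\mathbf y(v))\le k\iff u\cdot v\ne0 .\]
\end{lemma}
\begin{proof}
Let
\[g=\lfloor\tfrac18\log d\rfloor,\qquad L=\lceil d/g\rceil,\qquad s=\lceil\sqrt L\,\rceil,\qquad\Delta=2s(4^g+1)=\Oh(d^{3/4}).\]
Pad $u$ and $v$ with zeros and split them into $g$-bit integers $u_1,\ldots,u_L$ and $v_1,\ldots,v_L$. Call $\tau\in\{0,\ldots,4^g-1\}$ \emph{good} if its lower and upper $g$ bits have a 1 in the same place. So $u\cdot v\ne0$ if and only if some $u_c+2^gv_c$ is good.

Let $I_\tau=\{2s(\tau+1),\ldots,2s(\tau+1)+s-1\}$. For an integer $\delta$, let $\Phi(\delta)$ be its distance to the set $\{0\}\cup\bigcup_{\tau\text{ good}}I_\tau$. The function $\Phi$ is 1-Lipschitz, and $\Phi\ge s+1$ on $I_\tau$ whenever $\tau$ is not good.

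\medskip\noindent\emph{The strings.}
We define a sequence of $N$ \emph{events}. Event $t$ is a pair of non-negative integers $(\alpha_t,\beta_t)$, and its \emph{level} is $\delta_t=\alpha_t+\beta_t\le\Delta$. The sequence has three parts.
\begin{itemize}
\item \emph{Opening.} For $\delta=1,\ldots,\Delta$, take $2-\Phi(\delta)+\Phi(\delta-1)\in\{1,2,3\}$ copies of $(0,\delta)$. Exactly $2\delta-\Phi(\delta)$ opening events have level at most $\delta$.
\item \emph{Middle.} For $c=1,\ldots,L$, take $\big(2su_c,\ 2s(2^gv_c+1)+(c\bmod s)\big)$. Its level lies in $I_{u_c+2^gv_c}$ and is congruent to $c$ modulo $s$.
\item \emph{Closing.} For $\delta=\Delta,\ldots,1$, take two copies of $(0,\delta)$.
\end{itemize}
We have $2\Delta\le N\le L+4\Delta=\Oh(d/\log d)$. Set $k=2N-1$, $w=\Delta+3N$, $Q=\mathtt{0001}$, $Z=\mathtt{0000}$, and
\[\mathbf x(u)=\prod_{t=1}^NQ^{w-\alpha_t}\,Z\,Q^{w+\alpha_t},\qquad
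\mathbf y(v)=\prod_{t=1}^NQ^{w+\beta_t}\,Z\,Q^{w-\beta_t}.\]
The numbers $\alpha_t$ do not depend on $v$, and the numbers $\beta_t$ do not depend on $u$. Both strings have length $4N(2w+1)=\Oh(k^2)$.

We call the copies of $Q$ and $Z$ \emph{cells}, the copies of $Z$ \emph{marks}, and the $N$ factors of each product \emph{slots}. The $t$-th mark of $\mathbf y$ lies $\delta_t$ cells to the right of the $t$-th mark of $\mathbf x$. The first and last $3N$ cells of a slot are not marks.

\medskip\noindent\emph{The case $u\cdot v\ne0$.}
Some middle event has a level $\delta$ with $\Phi(\delta)=0$. We align the strings cell by cell. The \emph{shift} is the number of cells read in $\mathbf y$ minus the number read in $\mathbf x$.

For each $\delta'\le\delta$, insert one cell just before the slot of $\mathbf x$ of the first opening event of level $\delta'$. This raises the shift to $\delta'$. Also, for each $\delta'\le\delta$, delete the last cell of the slot of $\mathbf x$ of the second closing event of level $\delta'$. These operations cost $8\delta$ in total.

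The two marks of an event are aligned with each other for the first $2\delta$ events, for the last $2\delta$ events, and for the chosen middle event. Every other event costs at most two substitutions. The total is at most $8\delta+2(N-4\delta-1)=2N-2\le k$.

\medskip\noindent\emph{The case $u\cdot v=0$.}
Suppose, for a contradiction, that an alignment with rows $\mathbf x$ and $\mathbf y$ has cost at most $2N-1$. Let $1\le t<N$. One of the first $2N$ cells of slot $t+1$ of $\mathbf x$ is matched, without edits, to four consecutive letters of $\mathbf y$. These letters are displaced by fewer than $2N$ positions, so they lie in the mark-free region around the same slot boundary. They form a cell, because $Q$ occurs in a power of $Q$ only at multiples of four.

Cut the alignment just before this cell, and let $\sigma_t$ be the shift there. Put $\sigma_0=\sigma_N=0$. We obtain $N$ pieces, and each row of piece $t$ contains the $t$-th mark and no other. Let $c_t$ be the cost of piece $t$, and let $\gamma_t=|\sigma_t-\sigma_{t-1}|$. The lengths of its rows differ by $4\gamma_t$, so
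\begin{equation}\label{eq:len}
c_t\ge4\gamma_t.
\end{equation}
Call $t$ a \emph{hit} if $\sigma_{t-1}=\sigma_t=\delta_t$. We claim that
\begin{equation}\label{eq:miss}
c_t\ge2+2\gamma_t\quad\text{if $t$ is not a hit.}
\end{equation}
For $\gamma_t\ge1$, this follows from~\eqref{eq:len}. For $\gamma_t=0$, the two rows are distinct, but they have the same length and the same number of ones. A single edit cannot turn one into the other.

Let $t_1$ be the last hit in the opening, or $0$ if there is none, and let $a=\sigma_{t_1}$. Then $t_1\le2a-\Phi(a)$, and~\eqref{eq:len} gives
\[\sum_{t\le t_1}(c_t-2)\ge4a-2t_1\ge2\Phi(a).\]
Let $t_2$ be the first hit in the closing, or $N+1$ if there is none, and let $a'=\sigma_{t_2-1}$. At most $2a'$ events have index at least $t_2$. By~\eqref{eq:len}, they cost at least $4a'$, so $\sum_{t\ge t_2}(c_t-2)\ge0$.

Let $h$ be the number of hits strictly between $t_1$ and $t_2$. All of them are middle events. Let $M=\sum_{t_1<t<t_2}\gamma_t$. By~\eqref{eq:miss}, we have $\sum_{t_1<t<t_2}(c_t-2)\ge2M-2h$. Altogether,
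\begin{equation}\label{eq:total}
\sum_{t=1}^Nc_t\ge2N+2\big(\Phi(a)+M-h\big).
\end{equation}
It remains to show that $\Phi(a)+M\ge h$. This is clear for $h=0$. Otherwise, let $\ell_1,\ldots,\ell_h$ be the levels of these hits, in order. The shift moves from $a$ through $\ell_1,\ldots,\ell_h$, and $\Phi$ is 1-Lipschitz, so
\[\Phi(a)+M\ge\Phi(\ell_1)+\sum_{i<h}|\ell_{i+1}-\ell_i|.\]
Since $u\cdot v=0$, we have $\Phi(\ell_1)\ge s+1$. Two middle events of equal level are at least $s$ apart in the sequence. Hence $\ell_{i+1}=\ell_i$ holds for at most $L/s\le s$ indices $i$. It follows that $\Phi(a)+M\ge(s+1)+(h-1-s)=h$. By~\eqref{eq:total}, the alignment costs at least $2N$, a contradiction.
\end{proof}

We next place these strings in one text in such a way that the contribution of all its other substrings is known. Let $E_i=\mathtt{0}\mathtt{1}^{i+1}\mathtt{0}$. For a string $z$ produced by Lemma~\ref{lem:embed}, define its \emph{block}
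\[B(z)=E_1\cdots E_{k+1}\;z\;E_{k+2}\cdots E_{2k+2}.\]
All blocks have the same length $m=\Oh(k^2)$, and $m>2k$.

\begin{lemma}\label{lem:text}
Let $x,z_1,\ldots,z_p$ be strings produced by Lemma~\ref{lem:embed}, and let $T=\mathtt0^kB(z_1)\cdots B(z_p)\mathtt0^k$. Fix one of the three ways of counting, and let $o_\kappa$ be the number of occurrences of $B(x)$ in $T$ with at most $\kappa$ edits. Then $|\{i:\ed(x,z_i)\le k\}|$ can be computed from $o_0,\ldots,o_k$ in $\Oh(k^2)$ time.
\end{lemma}
\begin{proof}
The strings $z_i$ do not contain $\mathtt{11}$, so each $E_j$ occurs in $T$ exactly once per block. Consider an optimal alignment of $B(x)$ with a substring $F$ of $T$, and suppose that its cost is at most $k$. It matches, without edits, one of the first $k+1$ strings $E_j$ and one of the last $k+1$. Their distance changes by at most $k<m$, so they are matched within a single block $B(z_i)$.

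Let $\xi$ and $\xi'$ be the signed offsets of the two ends of $F$ from the corresponding ends of this block. Cut the alignment before the first of the two matched strings and after the second. Common prefixes and suffixes do not affect edit distance, so the three parts cost at least $|\xi|$, $\ed(x,z_i)$, and $|\xi'|$. Conversely, for every $i$ and all $|\xi|,|\xi'|\le k$, the substring with these offsets exists. By the triangle inequality, its distance to $B(x)$ is at most $|\xi|+\ed(x,z_i)+|\xi'|$.

So, for $\kappa\le k$, the substrings within $\kappa$ edits of $B(x)$ correspond to the triples $(i,\xi,\xi')$ with $|\xi|+\ed(x,z_i)+|\xi'|\le\kappa$. Let $n_e=|\{i:\ed(x,z_i)=e\}|$. Then
\[o_\kappa=\sum_{e=0}^\kappa n_e\,\varphi(\kappa-e),\]
where $\varphi(t)$ is $2\lfloor t/2\rfloor+1$ for $\Aeq$, $2t^2+2t+1$ for $\Aall$, and $2t+1$ for $\Apos$. As $\varphi(0)=1$, this triangular system yields $n_0,\ldots,n_k$.
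\end{proof}

\begin{theorem}\label{thm:hard}
Fix one of the tables $\Aeq$, $\Aall$, $\Apos$. Suppose there is $\epsilon>0$ such that, for every constant $c$, this table can be computed in $\Oh(n^{2-\epsilon})$ time for binary strings whenever $k\le c\log n/\log\log n$ and $m\le\log^2n$. Then SETH is false. In particular, under SETH, the table cannot be computed in $n^{2-\epsilon}(k\log n)^{o(k)}$ time for any $\epsilon>0$.
\end{theorem}
\begin{proof}
We may assume that $\epsilon<1$. Take an instance of Orthogonal Vectors with $d=\lceil c_0\log r\rceil$, and let $k$ be given by Lemma~\ref{lem:embed}. Build two texts as in Lemma~\ref{lem:text}. The first contains the blocks $B(\mathbf x(u))$ for $u\in U$. The second also contains the blocks $B(\mathbf y(v))$ for $v\in V$.

Each text has length $n$ with $r\le n=\Oh(r\log^2r)$. Thus, for large $r$, we have $m\le\log^2n$ and $k\le c\log n/\log\log n$, where $c$ depends only on $c_0$. Compute the tables of both texts for all thresholds $\kappa\le k$; the case $\kappa=0$ takes linear time.

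For each $u$, apply Lemma~\ref{lem:text} to the entries at the position of $B(\mathbf x(u))$ in both texts, and subtract the results. This gives the number of $v\in V$ with $\ed(\mathbf x(u),\mathbf y(v))\le k$. By Lemma~\ref{lem:embed}, it is smaller than $r$ if and only if $u$ is orthogonal to some $v$. The total time is $\Oh(r^{2-\epsilon/2})$, and Lemma~\ref{lem:ov} applies.

The last claim follows because $(k\log n)^{o(k)}=n^{o(1)}$ in this range of $k$.
\end{proof}

The standard splitting argument for indexing problems (see, e.g.,~\cite{CFS}) extends the result to counting indexes.

\begin{corollary}
Suppose there are $a\ge1$ and $0<\epsilon<1$ such that, for every constant $c$ and all $k\le c\log n/\log\log n$, a counting index for binary texts can be built in $\Oh(n^a)$ time and answers queries of length at most $\log^2n$ in $\Oh(n^{1-\epsilon})$ time. Then SETH is false.
\end{corollary}
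\begin{proof}
Let $\eta=1/(2a)$, and split $V$ into groups of size $\Theta(r^\eta)$. For each group, index the text formed by its blocks for all thresholds $\kappa\le k$. Query each index with every $B(\mathbf x(u))$, and apply Lemmas~\ref{lem:text} and~\ref{lem:embed}. Up to polylogarithmic factors, this solves Orthogonal Vectors in $r^{3/2}+r^{2-\eta\epsilon}$ time.
\end{proof}

\section{Final Remarks}

For a constant number of errors, mappability under edit distance admits the $\Oh(n\log^kn)$-time, linear-space bound that~\cite{Map} obtained for Hamming distance. For growing $k$, the two problems differ. Exact counting with edits takes almost linear time for $k=o(\log n/\log\log n)$, and under SETH it cannot be done in strongly subquadratic time for all $k=\Oh(\log n/\log\log n)$ with a common exponent.

Two questions remain. First, Theorem~\ref{thm:hard} concerns growing $k$. It does not show that the exponent of the logarithm must grow with $k$ when an arbitrary factor depending only on $k$ is allowed. Second, we do not know whether, for each fixed $c$, the case $k=c\log n/\log\log n$ can be solved in $\Oh(n^{2-\epsilon(c)})$ time for some $\epsilon(c)>0$.

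\end{document}
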